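\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large Free multiflows in bidirected networks\\ in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babenko and Karzanov proved that the Cherkassky--Lov\'asz formula for the
maximum value of an integer free multiflow holds in inner Eulerian bidirected
networks. They found such a multiflow in $O(nm\log|T|\log(2+n^2/m))$ time,
where $n$ and $m$ are the numbers of nodes and edges and $T$ is the set of
terminals. Even for digraphs with three terminals, the known time bounds
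contain a term of order at least $nm$, however fast maximum flows are computed.

We reduce the problem to $O(\log|T|)$ maximum flow computations and
$O(m\log^3m)$ further operations. The reduction is deterministic and strongly
polynomial. For capacities at most $U$, it yields an optimal multiflow, encoded
in linear size, in $m^{1+o(1)}\log U$ time. We also obtain an explicit list of
walks in $O(nm\min\{\log|T|,\log(2+n^2/m)\})$ time. The max-min relation and
the reduction extend to locking an arbitrary cross-free family of terminal
sets, and no other family can always be locked.
\end{abstract}

\noindent{\em Keywords}: bidirected graph, skew-symmetric graph, multiflow,
locking, maximum flow.

\medskip
\noindent{\em AMS Subject Classification}: 90C27, 90B10, 05C85

\section{Introduction}\label{sec:intro}

In a {\em bidirected graph} $G=(V,E)$, each of the two ends of an edge either
{\em enters} or {\em leaves} its node. Digraphs are the case in which every
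edge has one end of each kind. A {\em network} $N=(G,T,c)$ consists of $G$, a
set $T\subseteq V$ of at least two {\em terminals}, and capacities
$c:E\to\Z_+$. The nodes of $V-T$ are {\em inner}. The network is {\em inner
Eulerian} if, at every inner node, the entering ends and the leaving ends have
the same total capacity. For an undirected network, the requirement is that the
total capacity of the ends at every inner node be even.

Two ends at a node form a {\em transit pair} if one enters and the other
leaves. A {\em walk} in $G$ must use a transit pair whenever it passes through
a node. A {\em $T$-walk} joins two different terminals and passes through inner
nodes only. An {\em integer multiflow} is a collection of $T$-walks with
weights in $\Z_+$ that loads each edge $e$ by at most $c(e)$, every traversal
being counted. Loops at terminals and loops whose ends form a transit pair are
of no use, so we exclude them. The {\em free multiflow problem} is:
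\begin{itemize}
\item[(P)] {\em In an inner Eulerian bidirected network, find an integer
multiflow of largest total weight.}
\end{itemize}

Write $\delta(X)$ for the set of edges joining $X$ and $V-X$. For
$A\subseteq T$, put
\[
 \lambda(A):=\min\{c(\delta(X)): X\subseteq V,\ X\cap T=A\}.
\]
A multiflow {\em locks} $A$ if its walks with exactly one end in $A$ have total
weight $\lambda(A)$, which is the most they can have. The optimum of (P) equals
$\frac12\sum_{s\in T}\lambda(\{s\})$; equivalently, one integer multiflow locks
all singletons. This is due to Cherkassky~\cite{Ch} and Lov\'asz~\cite{Lov} for
undirected graphs, to Lomonosov~\cite{Lom} and Frank~\cite{Fr} for digraphs,
and to Babenko and Karzanov~\cite{BK07} for bidirected graphs.

A family $\cL\subseteq 2^T$ is {\em cross-free} if, for all $A,B\in\cL$, one of
the sets $A\cap B$, $A-B$, $B-A$, $T-(A\cup B)$ is empty. Such families can be
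locked in inner Eulerian undirected networks (Karzanov and
Lomonosov~\cite{KL}) and in inner Eulerian directed networks (Ibaraki,
Karzanov and Nagamochi~\cite{IKN}). Our first result strengthens the max-min
theorem of~\cite{BK07} accordingly.

\begin{theorem}\label{tm:lock}
Let $\cL\subseteq2^T$. Every inner Eulerian bidirected network with terminal
set $T$ has an integer multiflow locking all members of $\cL$ if and only if
$\cL$ is cross-free.
\end{theorem}

A {\em $T$-tree} is a tree whose leaves are the terminals and whose other nodes
have degree three. Each of its edges divides $T$ into two {\em sides}. As is
well known, the nonempty proper subsets of $T$ in a cross-free family are all
sides of one $T$-tree. Singletons are sides of every $T$-tree. Hence (P) is a
special case of the {\em locking problem}:
\begin{itemize}
\item[(L)] {\em Given an inner Eulerian bidirected network and a $T$-tree
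$\cT$, find an integer multiflow locking all sides of $\cT$.}
\end{itemize}

Our main concern is the complexity of these problems. Put $n:=|V|$ and
$m:=|E|$, and let $U\ge2$ bound the capacities. After deleting isolated nodes
and merging identical edges, we have $n=O(m)$ and $m=O(n^2)$. Let $\phi$ denote
the time needed for one maximum flow, and put $\ell:=\log(2+n^2/m)$.

Building on a recursion of Karzanov~\cite{Kar}, the paper~\cite{IKN} solves the
undirected problems in $O(\phi\log|T|)$ time and the directed ones in
$O((\phi+nm)\log|T|+n^2m)$ time. The algorithm of~\cite{BK07} solves (P) for
bidirected networks in $O(nm\,\ell\log|T|)$ time. For digraphs, Babenko and
Karzanov~\cite{BK12} later obtained $O((\phi+nm)\log|T|+nm\,\ell)$, for a
weighted problem that includes locking. These are the best bounds we know of.
Meanwhile $\phi$ has dropped to $O(nm)$~\cite{KRT,Orl} and to
$m^{1+o(1)}\log U$~\cite{CKL}, the latter also
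deterministically~\cite{BCK}. The almost linear bound does not carry over to
the directed and bidirected algorithms. Already for three terminals, they
repair an undirected solution node by node, and each repair needs a flow
decomposition in the whole network.

To get below $nm$ we must say how the answer is encoded, since a list of walks
can be that long. A solution in {\em compact form} is an acyclic digraph $D$
with $O(m)$ arcs and an integer single-commodity flow in $D$. Some arcs of $D$
are labelled by traversals of edges of $G$. We require that {\em every}
decomposition of the flow into source-to-sink paths with integer weights give a
solution when the labels are read along the paths.

\begin{theorem}\label{tm:main}
Problem (L), and hence (P), can be solved in compact form by a deterministic
algorithm that performs $O(\log|T|)$ maximum flow computations and
$O(m\log^3m)$ other operations. The flows are computed in undirected networks
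with $O(n)$ nodes, $O(m)$ edges and integer capacities at most $c(E)$.
\end{theorem}

The arithmetic operations used are addition, subtraction, comparison,
multiplication and halving with rounding, on integers of magnitude $m^{O(1)}U$.
Each is counted as one step.

\begin{corollary}\label{cor:time}
The following bounds are achieved deterministically.
\begin{itemize}
\item[\rm(a)] Problems (P) and (L) are solvable in compact form in
$m^{1+o(1)}\log U$ time. For unit capacities, the edge-disjoint walks
themselves are found in $m^{1+o(1)}$ time.
\item[\rm(b)] An explicit solution consisting of $O(m)$ weighted walks is found
in $O(nm\log|T|)$ time for (L), and in $O(nm\min\{\log|T|,\ell\})$ time for (P).
\end{itemize}
\end{corollary}

Thus, in the strongly polynomial bound for (P), the product of the two
logarithms in~\cite{BK07} and their sum in~\cite{BK12} are replaced by their
minimum.

\medskip
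\noindent{\bf Remark 1.} Replace every edge of an undirected network by two
opposite arcs and take $T=\{s,t\}$. In a solution of (P), the walks directed
from $s$ to $t$ form a maximum flow. So (P) contains the undirected maximum
flow problem, and Theorem~\ref{tm:main} gives a converse reduction with
polylogarithmic overhead.

\medskip
As in~\cite{IKN,BK07}, we reduce to three terminals, solve the undirected
problem, and then remove the violations of the transit condition, which we call
{\em defects}. The basic operation also comes from those papers: two flows with
a common terminal are added and decomposed again. Our contribution is a way to
treat many nodes at once. Applied at all nodes simultaneously, $O(\log m)$ such
operations make the defects at half of the nodes very small compared with the
local capacities. Two new procedures then remove a constant fraction of these
defects exactly, even when the capacities have widely different magnitudes.

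Section~\ref{sec:proof} gives a short proof of Theorem~\ref{tm:lock}.
Section~\ref{sec:skew} sets up flows with defects in skew-symmetric graphs.
Section~\ref{sec:alg} proves Theorem~\ref{tm:main} and
Corollary~\ref{cor:time}, using the elimination of defects carried out in
Section~\ref{sec:clean}.

\section{Proof of Theorem~\ref{tm:lock}}\label{sec:proof}

Suppose first that $\cL$ is not cross-free. Choose $A,B\in\cL$ and terminals
$s_1\in A\cap B$, $s_2\notin A\cup B$, $s_3\in A-B$, $s_4\in B-A$. Join them to
a single inner node $v$ by unit edges, so that the edges at $s_1,s_2$ enter $v$
and the other two leave $v$. Then $\lambda(A)=\lambda(B)=2$. To lock both sets
we would need walks joining $s_1$ to $s_2$ and $s_3$ to $s_4$, and there are
none.

For the converse, it suffices to lock the sides of a $T$-tree $\cT$. Replace
each edge $e$ by $c(e)$ unit edges. A {\em pairing} partitions the ends at each
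inner node into pairs, which need not be transit. It decomposes the underlying
undirected graph into {\em terminal trails}, whose two ends are (possibly
equal) terminals, and closed trails that avoid $T$.

Let $\mu$ be the distance in $\cT$. The {\em value} of a pairing is the sum of
$\mu(s,t)$ over its terminal trails, where $s,t$ are the ends of the trail. Let
$\Lambda$ be the sum of $\lambda(A)$ over the edges of $\cT$, taking one side
$A$ for each edge. Counting edge by edge in $\cT$, we see that the value is at
most $\Lambda$, with equality exactly when the trails lock all sides.

By the undirected locking theorem~\cite{KL} (see also~\cite{IKN}), an inner
Eulerian undirected graph has edge-disjoint $T$-paths locking all members of
any given cross-free family. Such paths extend to a pairing of value $\Lambda$.
Among the pairings of value $\Lambda$, take one with the fewest non-transit
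pairs.

Suppose it has a non-transit pair at $v$. Since $v$ has equally many entering
and leaving ends, it has both a pair of entering ends and a pair of leaving
ends. There are two other ways to pair these four ends, and both give two
transit pairs. If at most one terminal trail uses the old pairs, then its two
ends remain joined after either change, and the value is preserved. Otherwise
the old pairs lie on two terminal trails, with ends $s,t$ and $p,q$. One change
joins $s$ to $p$ and $t$ to $q$, and the other joins $s$ to $q$ and $t$ to $p$.
The four-point inequality for trees~\cite{Bun} states that
\[
 \mu(s,t)+\mu(p,q)\le\max\{\mu(s,p)+\mu(t,q),\ \mu(s,q)+\mu(t,p)\}.
\]
So one of the changes does not decrease the value, contrary to the choice of
the pairing. Hence all pairs are transit, and the terminal trails with
different ends form the required multiflow. \qed

\medskip
The algorithm below does not rely on this argument, and so gives a second proof
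of the ``if'' part.

\section{Skew-Symmetric Graphs and Quasiflows}\label{sec:skew}

Functions on arcs take values in $\Z_+$ unless stated otherwise. For such a
function $g$, let $\dv_g(x)$ be its outflow minus its inflow at the node $x$.
We call $g$ a {\em flow from $X$ to $Y$} if $\dv_g$ is nonnegative on $X$,
nonpositive on $Y$ and zero elsewhere. It is a {\em circulation} if
$\dv_g\equiv0$, and {\em acyclic} if its support contains no directed cycle.
Incidence vectors of arcs and paths are denoted by $\chi$. We need three
standard tools.

\begin{lemma}\label{lm:tools}
Let $g$ be a function on a digraph with $M$ arcs. Each of the following can be
done in $O(M\log M)$ time.
\begin{itemize}
\item[\rm(i)] Write $g$ as the sum of an acyclic function and a circulation.
\item[\rm(ii)] Given integers $0\le\beta(x)\le-\dv_g(x)$ at the nodes of
negative divergence, find $h\le g$ such that $\dv_h=-\beta$ at these nodes and
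$0\le\dv_h\le\dv_g$ at all other nodes. Symmetrically, one may prescribe the
amounts emitted at the nodes of positive divergence.
\item[\rm(iii)] If $g$ is a circulation, write it as a sum of six circulations,
each at least $\lfloor g/8\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the algorithm of Sleator and Tarjan~\cite{ST}.

For (ii), we may assume by (i) that $g$ is acyclic. Scan the nodes in reverse
topological order. When $x$ is reached, the outflow $o$ of $h$ at $x$ is known.
If $\dv_g(x)<0$, distribute $o+\beta(x)$ over the arcs entering $x$; this does
not exceed the inflow of $g$. Otherwise distribute the minimum of $o$ and the
inflow of $g$.

For (iii), the arcs with odd values form an undirected graph with even degrees.
Decompose it into closed trails. Round $g/2$ up on the arcs traversed forwards
and down on those traversed backwards. This splits $g$ into two circulations,
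each at least $\lfloor g/2\rfloor$. Three levels of halving give eight parts,
and we merge three of them.
\end{proof}

We use the usual skew-symmetric graph $\Gamma$ of a bidirected network
(cf.~\cite[Sec.~3]{BK07}). It has two nodes $v,v'$ for each $v\in V$, and we
put $v'':=v$. Its arcs are the {\em traversals} of the edges of $G$, two for
each edge.
\begin{itemize}
\item A traversal departing from an inner node $u$ has tail $u$ if it uses a
leaving end, and tail $u'$ otherwise.
\item A traversal arriving at an inner node $v$ has head $v$ if it uses an
entering end, and head $v'$ otherwise.
\item For a terminal $s$, departing traversals have tail $s$ and arriving ones
have head $s'$.
\end{itemize}
So no arc enters $s$, no arc leaves $s'$, and $\Gamma$ has no loops. The
$T$-walks from $s$ to $t$ in $G$ are exactly the directed walks from $s$ to
$t'$ in $\Gamma$. By the correspondence in~\cite{BK07}, our results can also be
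read as results on symmetric multiflows in skew-symmetric networks.

The reverse of a traversal $a=(x,y)$ is its {\em mate} $a'=(y',x')$. Both
receive the capacity of their edge. The network is inner Eulerian precisely
when $\dv_c$ vanishes at all inner nodes of $\Gamma$. The mate of a function
$g$ is given by $g'(a):=g(a')$, and it satisfies
\begin{equation}\label{eq:mate}
 \dv_{g'}(x)=-\dv_g(x').
\end{equation}

Call $g$ {\em balanced} if $\dv_g(v)+\dv_g(v')=0$ for all $v\in V-T$. Then
$\dv_g(v)$ is the {\em defect} of $g$ at $v$, and $g$ is {\em clean} at $v$ if
the defect is zero. By~\eqref{eq:mate}, $g$ and $g'$ have the same defects. For
$s\in T$ and $J\subseteq T-\{s\}$, a {\em quasiflow from $s$ to $J$} is a
balanced function that vanishes on every arc leaving a terminal other than $s$
and on every arc entering a node $t'$ with $t\in T-J$. If it is clean
everywhere, it is a flow from $s$ to $J':=\{t':t\in J\}$.

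The {\em completion} $\hat g$ of a quasiflow $g$ is obtained as follows. For
each inner node $x$ of $\Gamma$ with $\dv_g(x)>0$, add an {\em auxiliary} arc
$(x',x)$ with value $\dv_g(x)$. We regard this arc as its own mate. Then
$\hat g$ is a flow from $s$ to $J'$.

If $J=\{t,u\}$, Lemma~\ref{lm:tools}(ii) decomposes $\hat g$ into a flow to
$t'$ and a flow to $u'$. Dropping the auxiliary arcs, we obtain a {\em
separation} of $g$ into a quasiflow to $t$ and a quasiflow to $u$. Since there
is at most one auxiliary arc between $v$ and $v'$,
\begin{equation}\label{eq:sep}
 \text{the two parts of a separation never have defects of opposite signs.}
\end{equation}
In particular, both parts are clean wherever $g$ is.

Finally, let the network be inner Eulerian with $T=\{1,2,3\}$. A {\em triple}
consists of quasiflows $g_{ij}$ from $i$ to $j$, for $1\le i<j\le3$, such that
\begin{equation}\label{eq:triple}
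 \sum\nolimits_{i<j}(g_{ij}+g'_{ij})=c.
\end{equation}
We always put $g_{ji}:=g'_{ij}$, and changing one of these two functions
changes the other accordingly. Taking divergences in~\eqref{eq:triple} gives
\begin{equation}\label{eq:zero}
 \dv_{g_{12}}(x)+\dv_{g_{13}}(x)+\dv_{g_{23}}(x)=0
 \qquad\text{for all inner nodes $x$}.
\end{equation}
A triple is {\em clean} at $v$ if all its members are.

\section{Algorithm}\label{sec:alg}

Call a terminal $s$ {\em tight} if $c(\delta(\{s\}))=\lambda(\{s\})$. We first
treat networks with few terminals under a tightness assumption. Then we cut a
general network into pieces of this kind.

\subsection{Two or three terminals}\label{ssec:three}

An {\em undirected flow} is a function $z$ from the arcs of $\Gamma$ to $\Z$
with $z'=-z$, $|z|\le c$ and $\partial z=0$ on $V-T$. Here $\partial z(v)$ is
the sum of $z$ over the traversals departing from $v$. For any function $g$ and
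any $v\in V-T$ we have $\dv_g(v)+\dv_g(v')=\partial(g-g')(v)$. So $g$ is
balanced whenever $g-g'$ is an undirected flow.

\begin{lemma}\label{lm:parity}
Let $z$ be an undirected flow in an inner Eulerian network, with
$\partial z(s)\equiv c(\delta(\{s\}))\pmod2$ for all $s\in T$. In linear time
one can make $z\equiv c\pmod 2$ without changing $\partial z$.
\end{lemma}

\begin{proof}
The edges on which $z\not\equiv c$ form a graph with even degrees, and
$|z|\le c-1$ on them. Decompose this graph into closed trails and send one unit
along each.
\end{proof}

Let $T=\{1,2\}$, where terminal $1$ is tight, and put $d:=c(\delta(\{1\}))$.
There is an undirected flow $z$ with $\partial z(1)=d$. The two terminals have
degrees of the same parity, so we may assume $z\equiv c\pmod2$. Put
$g:=(c+z)/2$. Then $g-g'=z$ and $g+g'=c$. Hence $g$ is balanced, and its defect
at an inner node $v$ is $\frac12\dv_c(v)=0$. It saturates the arcs leaving $1$
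and vanishes on those entering $1'$. By Lemma~\ref{lm:tools}(ii), we extract
\begin{equation}\label{eq:two}
 \text{a flow $f$ from $1$ to $2'$ that saturates the arcs leaving $1$, with
 $f+f'\le c$.}
\end{equation}

Now let $T=\{1,2,3\}$, with all three terminals tight, and put
$d_i:=c(\delta(\{i\}))$. We use the classical sum-and-difference method for two
commodities~\cite{RW,Sak}. The sum $d_1+d_2+d_3$ is even. By tightness, each
$d_i$ is at most the sum of the other two. A cut that separates terminals
isolates some terminal $i$, and then has capacity at least $d_i$. By the
max-flow min-cut theorem, there are undirected flows $z_1,z_2$ whose values on
$(1,2,3)$ are
\[
 \partial z_1=(d_1,\ d_3-d_1,\ -d_3),\qquad
 \partial z_2=(d_1,\ -d_2,\ d_2-d_1).
\]
By Lemma~\ref{lm:parity}, we may assume $z_1\equiv z_2\equiv c\pmod2$. Put
\[
 z_\pm:=(z_1\pm z_2)/2,\qquad g_{23}:=\max\{z_-,0\},\qquad
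 g:=(c-|z_-|+z_+)/2.
\]
The function $g$ is nonnegative because
$|z_+|+|z_-|=\max\{|z_1|,|z_2|\}\le c$. It is integral because
$z_++z_-=z_1\equiv c$. Moreover, $g-g'=z_+$, $g_{23}-g'_{23}=z_-$ and
$g+g'+g_{23}+g'_{23}=c$. At the terminals we have the following.
\begin{itemize}
\item On arcs leaving $1$, $z_1=z_2=c$, whence $g'=g_{23}=g'_{23}=0$.
\item On arcs leaving $2$, $z_2=-c$, whence $g=g'_{23}=0$.
\item On arcs leaving $3$, $z_1=-c$, whence $g=g_{23}=0$.
\end{itemize}
So $g_{23}$ is a quasiflow from $2$ to $3$, and $g$ is a quasiflow from $1$ to
$\{2,3\}$. A separation of $g$ together with $g_{23}$ is a triple.
Theorem~\ref{tm:clean} below converts it, in $O(m\log^3m)$ time, into
\begin{equation}\label{eq:three}
 \text{flows $f_{ij}$ from $i$ to $j'$ $(i<j)$ with }
 \sum\nolimits_{i<j}(f_{ij}+f'_{ij})=c.
\end{equation}

\subsection{General case}\label{ssec:gen}

Consider an instance $(N,\cT)$ of (L). The algorithm has three stages.

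\medskip
\noindent{\em Stage 1: cuts.} We construct a map $\pi$ from $V$ to the nodes of
$\cT$ that fixes the terminals and has the following property.
\begin{itemize}
\item[(C)] For every edge $\eps$ of $\cT$, the preimage $X_\eps$ of a component
of $\cT-\eps$ satisfies $c(\delta(X_\eps))=\lambda(X_\eps\cap T)$.
\end{itemize}
This is the recursive partition of~\cite{Kar,IKN}, arranged in rounds. Deleting
the edges of $\cT$ processed so far leaves a forest. Each node of $G$ is
assigned to a component of this forest, so that (C) holds for the processed
edges. Initially no edge is processed.

In one round, we treat every component $Q$ that has an edge. Choose an edge
$\eps$ of $Q$ such that each component of $Q-\eps$ has at most two thirds of
the edges of $Q$. It exists since degrees are at most three. Divide the set
$V_Q$ of nodes assigned to $Q$ between the two components so as to minimize
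$c(\delta(X_\eps))$. Here the sides of the terminals and of the nodes outside
$V_Q$ are already determined.

We claim that this restricted minimum equals $\lambda(A)$, where
$A=X_\eps\cap T$. The set $V-V_Q$ is a disjoint union of sets $Y$, one for each
processed edge incident with $Q$. Each satisfies
$c(\delta(Y))=\lambda(Y\cap T)$, and $Y\cap T$ lies in $A$ or in $T-A$. Let $X$
attain $\lambda(A)$. If $Y\cap T\subseteq A$, then
$c(\delta(X\cap Y))\ge c(\delta(Y))$, so by submodularity $X\cup Y$ also
attains $\lambda(A)$. If $Y\cap T\subseteq T-A$, the same argument for $V-X$
shows that $X-Y$ attains $\lambda(A)$. Treating the sets $Y$ in turn proves the
claim.

The minimization for $Q$ involves only the edges with an end in $V_Q$. So each
edge occurs in at most two of the minimum cut problems of a round. Identifying
their sources, and likewise their sinks, we solve them all by one maximum flow
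computation. After $O(\log|T|)$ rounds we obtain $\pi$.

\medskip
\noindent{\em Stage 2: local flows.} For each node $x$ of $\cT$, form a {\em
local network} $N_x$. Its nodes are those of $\pi^{-1}(x)$, together with one
new terminal, called a {\em port}, for each edge of $\cT$ at $x$. Its edges are
the edges of $G$ with at least one end in $\pi^{-1}(x)$. An end at a node $v$
with $\pi(v)\ne x$ is moved to the port leading towards $\pi(v)$. These
networks are inner Eulerian and have at most $2m$ edges in total.

All ports are tight. Indeed, suppose that adding a set $Z$ of inner nodes of
$N_x$ to the port of $\eps$ decreased its cut. Then moving $Z$ across $\eps$
would decrease $c(\delta(X_\eps))$ by the same amount, contrary to (C).

If $x$ is a leaf, then $N_x$ has one port and one original terminal, and we
compute a flow from the port as in~\eqref{eq:two}. Otherwise $N_x$ has three
ports, and we compute flows as in~\eqref{eq:three}.

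\medskip
\noindent{\em Stage 3: gluing.} An edge $uv$ is {\em crossing} if
$\pi(u)\ne\pi(v)$. We first reverse parts of the local flows so that the two
local networks containing a crossing edge agree on the amount $\rho(a)$ carried
by each of its traversals $a$. We shall always have $\rho(a)+\rho(a')=c(a)$.

Root $\cT$ at a leaf. If neither of $\pi(u),\pi(v)$ is an ancestor of the
other, choose the values of $\rho$ for $uv$ in $\Z_+$ arbitrarily, subject to
this equation. Then process the nodes $x$ from the root downwards, producing at
most three flows, called {\em pieces}, for each $x$.

At the root, the only piece is the flow~\eqref{eq:two}. At any other node $x$,
number the terminals of $N_x$ so that $1$ is the port leading to the parent.
Then $\rho$ is already defined on the arcs leaving $1$. Put $h:=f$ if $x$ is a
leaf, and $h:=f_{12}+f_{13}$ otherwise. The flow $h$ saturates the arcs leaving
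$1$. Give each of these arcs a tail of its own and apply
Lemma~\ref{lm:tools}(ii) to find a flow $h_1\le h$ equal to $\rho$ on them. The
pieces at $x$ are $h_1$, $(h-h_1)'$ and, if $x$ is not a leaf, $f_{23}$. At
every node, including the root, define $\rho$ on the arcs at the ports leading
to children to be the sum of the pieces. The construction ensures that
\begin{equation}\label{eq:noback}
 \text{no terminal of $N_x$ both emits and absorbs flow in the same piece.}
\end{equation}

Take disjoint copies of the supports of all pieces, with their flow values, and
label each arc by its traversal. For each traversal $a$ of a crossing edge,
going from $u$ to $v$, add a node $w_a$. The copies of $a$ in the pieces at
$\pi(u)$ are made to end at $w_a$ instead of at a port. The copies of $a$ in
the pieces at $\pi(v)$ are made to start at $w_a$, and lose their labels. Both
the inflow and the outflow at $w_a$ equal $\rho(a)$. We obtain a flow in a
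digraph with $O(m)$ arcs, whose sources and sinks are copies of original
terminals. The arcs labelled by traversals of an edge $e$ carry at most $c(e)$
in total, with equality if $e$ is crossing.

Map a directed walk in this digraph to $\cT$ by replacing each visit to a node
$w_a$ with the path from $\pi(u)$ to $\pi(v)$. By~\eqref{eq:noback}, the image
never returns along the edge it has just used. Hence it is a simple path. In
particular, no directed cycle contains a node $w_a$. So removing a circulation
by Lemma~\ref{lm:tools}(i) keeps the crossing edges saturated. Let $D$ be the
support of the remaining acyclic flow.

A source-to-sink path of $D$ visits some node $w_a$, again
by~\eqref{eq:noback}. Its image therefore joins two different leaves $s,t$, and
its labels form a $T$-walk from $s$ to $t$. This walk crosses $\delta(X_\eps)$
once if $\eps$ separates $s$ from $t$, and does not cross it otherwise. All
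edges of $\delta(X_\eps)$ are crossing and hence saturated. By (C), every
integer path decomposition locks all sides of $\cT$. So we have a solution in
compact form.

\subsection{Complexity of the algorithm}\label{ssec:time}

Stage 1 takes $O(\log|T|)$ maximum flow computations and $O(m\log|T|)$ further
time. In Stage 2, each local network needs at most two undirected flows with
prescribed values of $\partial z$. Attaching a common source and a common sink
to the disjoint union of the local networks, we find all of them by two maximum
flow computations. The rest of Stage 2 takes $O(m\log^3m)$ time, and Stage 3
takes $O(m\log m)$ time. This proves Theorem~\ref{tm:main}, subject to
Theorem~\ref{tm:clean}.

\begin{proof}[Proof of Corollary~\ref{cor:time}]
The greedy decomposition of the flow in $D$ produces $O(m)$ paths, in time
proportional to their total length. Each path has $O(n)$ arcs, because $D$ has
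$O(n)$ nodes other than the $w_a$, and no two nodes $w_a$ are adjacent. So the
walks are listed in $O(nm)$ time. For unit capacities their total length is
$O(m)$.

Part (a) now follows from the deterministic $m^{1+o(1)}\log U$ maximum flow
algorithm of~\cite{BCK}. The bound $O(nm\log|T|)$ in (b) follows from the
$O(nm)$ maximum flow bound of~\cite{KRT,Orl}, since $\log^3m=O(n)$.

For (P) we are free to choose $\cT$. Let $T=\{t_1,\dots,t_k\}$. Take a path
$t_1,x_2,\dots,x_{k-1},t_k$ and attach $t_j$ to $x_j$ for $1<j<k$. To process
the edges of this path, we need nested sets attaining
$\lambda(\{t_1,\dots,t_j\})$ for $j=1,\dots,k-1$. Add a source and a sink to
the underlying undirected network. For the parameter value $j$, join the source
to $t_1,\dots,t_j$, and join the other terminals to the sink, by arcs of
capacity $c(E)+1$.

The capacities at the source are nondecreasing in $j$, those at the sink are
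nonincreasing, and all others are constant. For such networks, the algorithm of
Gallo, Grigoriadis and Tarjan~\cite{GGT} finds nested minimum cuts for $O(n)$
increasing parameter values in $O(nm\,\ell)$ total time. One more round
processes all edges $x_jt_j$ and completes Stage 1. The remaining work takes
$O(nm)$ time.
\end{proof}

\noindent{\bf Remark 2.} Once the cuts (C) are known, two maximum flows and
near-linear time suffice. We do not obtain the bound $O(nm)$ for all $|T|$ and
all densities, and Stage 1 is the only obstacle. The same factor $\log|T|$
appears in the isolating cuts method of Li and Panigrahi~\cite{LP}, which
computes only the cuts attaining the numbers $\lambda(\{s\})$.

\section{Fast Elimination of Defects}\label{sec:clean}

It remains to solve the following problem, in which parallel edges are allowed.
\begin{itemize}
\item[(E)] {\em Given a triple in an inner Eulerian network with $m$ edges and
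terminals $1,2,3$, find a triple that is clean at all inner nodes.}
\end{itemize}

\begin{theorem}\label{tm:clean}
Problem (E) can be solved deterministically in $O(m\log^3m)$ time.
\end{theorem}

The algorithm works in phases. Let $W\subseteq V-T$ be the set of nodes at
which the current triple is not clean. A phase takes $O(m\log^2m)$ time and
produces a triple that is clean outside $W$ and on at least $|W|/18$ nodes of
$W$. So $O(\log m)$ phases suffice. We now describe one phase.

\subsection{Removing the clean nodes}\label{ssec:reduce}

We use splitting-off in order of minimum degree, as in~\cite[Sec.~5]{BK07}.
Treat the supports of $g_{12},g_{13},g_{23}$ as three separate weighted
digraphs. In each, flow is conserved at $v$ and $v'$ for every inner node
$v\notin W$, and we eliminate all these nodes.

To eliminate $x$, repeatedly take arcs $(y,x)$ and $(x,z)$, decrease both
weights by the smaller of the two, and create an arc $(y,z)$ of that weight.
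Delete arcs of weight zero, and set loops aside as soon as they appear. The
number of arcs never grows, and the number of steps at $x$ is at most its
degree. When $q$ nodes remain to be eliminated, we choose one of smallest
degree among them; this degree is $O(m/q)$. The total time is thus
$O(m\log m)$.

Let $\Gamma^*$ consist of the remaining arcs of the three digraphs and a new
mate for each of them. Give each such arc and its mate the weight of the arc as
capacity $c^*$. Then $\Gamma^*$ has no loops, and its inner nodes are $v,v'$
for $v\in W$. The three weight functions satisfy~\eqref{eq:triple} for $c^*$
and have the same defects as before. By~\eqref{eq:zero}, the new network is
inner Eulerian, and these functions form a triple in it.

Every arc of $\Gamma^*$ represents a directed walk in $\Gamma$ with the same
ends, and mates represent mate walks. Replacing arcs by their walks defines a
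linear map $L$ on functions, which commutes with taking mates and preserves
divergences. We have $L(c^*)+\sigma+\sigma'=c$, where $\sigma$ is the
circulation represented by the loops set aside. Thus, if we apply $L$ to {\em
any} triple in $\Gamma^*$ and add $\sigma$ to one member, we obtain a triple in
$\Gamma$ that has the same defects on $W$ and is clean elsewhere. This takes
$O(m\log m)$ time, by undoing the splittings in reverse order.

For the rest of the phase we work in $\Gamma^*$. At its end we return to
$\Gamma$, so the size of the graph does not grow from phase to phase. Let $M$
be the number of arcs of $\Gamma^*$ plus $|W|$. Then $M=O(m)$, and every
completion has at most $M$ arcs.

\subsection{Making the defects small}\label{ssec:small}

For $v\in W$, let $\Delta(v)$ be the largest absolute value of the three
defects at $v$. By~\eqref{eq:zero}, the three absolute values sum to
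$2\Delta(v)$, and the smallest is at most $\Delta(v)/2$.

Let $\{i,j,k\}=\{1,2,3\}$. An {\em exchange at $i$} replaces $g_{ij},g_{ik}$ by
a separation of their sum. It gives a new triple in $O(M\log M)$ time.
By~\eqref{eq:sep} and~\eqref{eq:zero},
\begin{equation}\label{eq:exch}
 \text{after an exchange at $i$,}\quad \Delta(v)=|\dv_{g_{jk}}(v)|
 \quad\text{for all }v\in W.
\end{equation}
So no exchange increases $\Delta(v)$, and for each $v$ at least one of the
three exchanges reduces $\Delta(v)$ by a factor of two or more.

Let $\gamma(v)$ be the largest capacity of an arc of $\Gamma^*$ incident with
$v$ or $v'$. Call $v$ {\em light} if
\begin{equation}\label{eq:light}
 \gamma(v)\ge64M^2\Delta(v).
\end{equation}

\begin{lemma}\label{lm:light}
After $O(\log M)$ suitably chosen exchanges, at least half of the nodes of $W$
are light.
\end{lemma}

\begin{proof}
While more than half of the nodes are not light, perform the exchange that at
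least halves $\Delta$ at the largest number of such nodes. This number is at
least $|W|/6$. Initially $\Delta(v)\le M\gamma(v)$, and a light node stays
light. So each node is counted at most $\lceil\log_2(64M^3)\rceil$ times, and
the number of exchanges is at most six times this quantity.
\end{proof}

\noindent{\bf Remark 3.} By~\eqref{eq:exch}, one of the three exchanges
multiplies $\sum_v\Delta(v)$ by at most $2/3$. So $O(\log(mU))$ exchanges alone
solve (E), which is enough for Corollary~\ref{cor:time}(a). The rest of this
section removes the dependence on $U$. The use of arcs whose flow greatly
exceeds the remaining error is in the spirit of Orlin's abundant
arcs~\cite{Orl}.

\medskip
From now on, $\Delta$ refers to the triple given by Lemma~\ref{lm:light}. For
$i<j$, write $\hat g_{ij}=\alpha_{ij}+\omega_{ij}$, where $\alpha_{ij}$ is an
acyclic flow from $i$ to $j'$ and $\omega_{ij}$ is a circulation. Both may use
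auxiliary arcs. Put $\alpha_{ji}:=\alpha'_{ij}$ and
$\omega:=\omega_{12}+\omega_{13}+\omega_{23}$, keeping the auxiliary arcs of
the three completions distinct. Every arc $a$ of $\Gamma^*$ satisfies
\[
 c^*(a)=\omega(a)+\omega(a')+\sum\nolimits_{i\ne j}\alpha_{ij}(a).
\]

For each light node $v$, take an arc $a_v$ attaining $\gamma(v)$. For $a=a_v$,
one of the eight terms on the right is at least $\gamma(v)/8$. If this holds
for one of the first two terms, we say that $v$ has {\em type $0$}. Otherwise
we assign to $v$ a {\em type $(i,j)$} and a node $x_v\in\{v,v'\}$ such that
\begin{equation}\label{eq:type}
 \text{the inflow of $\alpha_{ij}$ at $x_v$ is at least $\gamma(v)/8$,
 and }\dv_{g_{ij}}(x_v)\ge0.
\end{equation}
To see that this is possible, choose $i,j,x_v$ satisfying the first condition.
If the second fails, replace them by $j,i,x'_v$. This preserves the inflow and,
by~\eqref{eq:mate}, reverses the sign of the divergence.

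Either at least $|W|/6$ nodes have type $0$, or at least $|W|/18$ nodes have
one and the same type $(i,j)$. We treat these cases in turn.

\subsection{Nodes on a large circulation}\label{ssec:circ}

\begin{lemma}\label{lm:circ}
In $O(M\log M)$ time one can find a triple in $\Gamma^*$ that is clean on at
least one third of the nodes of type $0$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_1+\dots+\omega_6$ as in Lemma~\ref{lm:tools}(iii). Replace
$g_{12},g_{13},g_{23}$ by the restrictions to $\Gamma^*$ of
\[
 \alpha_{12}+\omega_1+\omega'_2,\qquad
 \alpha_{13}+\omega_3+\omega'_4,\qquad
 \alpha_{23}+\omega_5+\omega'_6.
\]
This is again a triple. The absolute values of its defects at $v$ sum to at
most the total value on the auxiliary arcs at $v$, which is $2\Delta(v)$.
By~\eqref{eq:zero}, each of them is at most $\Delta(v)$. Moreover, if $v$ has
type $0$, then each member of the new triple is at least
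$\lfloor\gamma(v)/64\rfloor\ge\Delta(v)$ on both $a_v$ and $a'_v$.

Fix $v$ of type $0$. Interchanging $a_v$ and $a'_v$ if necessary, write
$a_v=(y,x)$ with $x\in\{v,v'\}$. The node $y$ is inner, because a circulation
vanishes on the arcs at terminals. Also $y\ne x$, because $\Gamma^*$ has no
loops. Let $u(v)\in W$ be such that $y\in\{u(v),u(v)'\}$. To each of
$g=g_{12},g_{13},g_{23}$ add the signed function
\[
 \dv_g(x)\,(\chi^{a_v}+\chi^{a'_v})\quad\text{if }u(v)\ne v,
 \qquad
 \dv_g(x)\,\chi^{a_v}\quad\text{if }y=x'.
\]
The members remain nonnegative and balanced, and become clean at $v$.
By~\eqref{eq:zero}, equation~\eqref{eq:triple} is preserved. Defects change
only at $v$ and $u(v)$.

Form a graph on the nodes of type $0$, joining $v$ to $u(v)$ whenever $u(v)$ is
a different node of type $0$. No subgraph has more edges than nodes. So the
graph can be 3-coloured in linear time, by repeatedly removing a node of degree
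at most two. Let $S$ be a largest colour class. The operations for different
$v\in S$ use disjoint pairs of arcs, and none of them changes the defects at
another node of $S$. Performing them all makes the triple clean on $S$.
\end{proof}

\subsection{Nodes on a large acyclic flow}\label{ssec:acyc}

Let $S$ be the set of nodes of one type $(i,j)$. Renumbering the terminals, we
may assume that this type is $(1,2)$. Put $\alpha:=\alpha_{12}$. Call an arc in
the support of $\alpha$ {\em allowed} unless it is an auxiliary arc at a node
of $S$.

\begin{lemma}\label{lm:path}
For each $v\in S$ with $\Delta(v)>0$, there is a path from $1$ to $x_v$
consisting of allowed arcs $a$ with $\alpha(a)\ge M\Delta(v)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of nodes that cannot be reached from $1$ along such arcs,
and suppose that $x_v\in Z$. Among the nodes $w\in S$ with $x_w\in Z$, choose
one with $\Delta(w)$ largest. Then $\Delta(w)\ge\Delta(v)>0$.

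An allowed arc entering $Z$ carries less than $M\Delta(v)$. By the second
condition in~\eqref{eq:type}, an auxiliary arc at $u\in S$ has head $x_u$. If
it enters $Z$, then $x_u\in Z$, so it carries at most $\Delta(u)\le\Delta(w)$.
Hence the total value of $\alpha$ on the arcs entering $Z$ is at most
$M^2\Delta(w)$.

On the other hand, $\alpha$ is acyclic, so it is a sum of paths starting at
$1\notin Z$. Every such path through $x_w$ enters $Z$. By~\eqref{eq:type}
and~\eqref{eq:light}, these paths have total weight at least
$\gamma(w)/8\ge8M^2\Delta(w)$, a contradiction.
\end{proof}

Using Dijkstra's method, compute a tree of maximum-bottleneck paths from $1$ in
the allowed arcs. Its path $P_v$ to $x_v$ is as in Lemma~\ref{lm:path}. For
$b:S\to\Z_+$ with $b\le\Delta$, let $p_b$ be the restriction to $\Gamma^*$ of
$\sum_{v:\,b(v)>0}b(v)\chi^{P_v}$. It is computed in $O(M)$ time by summing
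over subtrees. Each of the at most $M$ terms is at most $\alpha/M$. Therefore
\begin{equation}\label{eq:pb}
 p_b\le g_{12},\qquad\text{and}\qquad p_\beta\le p_b\ \text{ for }\beta\le b.
\end{equation}

Let $\Gamma_S$ be obtained from $\Gamma^*$ by identifying $v$ with $v'$ for
each $v\in W-S$. Since $P_v$ uses no auxiliary arc at $S$, the function $p_b$
is a flow in $\Gamma_S$ from $1$ that delivers $b(v)$ to each $x_v$. Its mate
$p'_b$ is a flow in $\Gamma_S$ that takes $b(v)$ from each $x'_v$ to $1'$.

\begin{lemma}\label{lm:acyc}
In $O(M\log M)$ time one can find a triple in $\Gamma^*$ that is clean on $S$.
\end{lemma}

\begin{proof}
The plan is to stop $g_{31}$ at its first defects in $S$ and continue it to
terminal $1$ along the tree. The defects of the new $g_{31}$ can then be handed
over to $g_{32}$ in any desired amounts.

\smallskip
{\em Step 1.} For $v\in S$, choose $y_v\in\{v,v'\}$ with
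$\dv_{g_{31}}(y_v)\le0$. In $\Gamma_S$, the function $g_{31}$ is a flow from
$3$ and the nodes $y'_v$ to $1'$ and the nodes $y_v$. By
Lemma~\ref{lm:tools}(ii), find a flow $r\le g_{31}$ in $\Gamma_S$ whose only
source is $3$ and which equals $g_{31}$ on the arcs leaving $3$. Let $b(v)$ be
the amount that $r$ delivers to $y_v$; then $b(v)\le\Delta(v)$. Make the
simultaneous replacement
\[
 g_{31}:=r+p'_b,\qquad g_{12}:=g_{12}-p_b+(g_{31}-r)'.
\]

Both functions are nonnegative by~\eqref{eq:pb}, and~\eqref{eq:triple} is
preserved. They are balanced at the nodes of $W-S$, since all terms are
conserved there in $\Gamma_S$. At $v\in S$, the quantity $\dv(v)+\dv(v')$
equals $-b(v)$ for each of $r$, $p_b$ and $(g_{31}-r)'$, and equals $b(v)$ for
$p'_b$. So both functions are balanced at $v$ as well. Finally, among the
terminal nodes, $p_b$ and $(g_{31}-r)'$ meet only $1$, and $r$ meets only $3$
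and $1'$. Thus we have a triple again. For $v\in S$, the new $g_{31}$ satisfies
\begin{equation}\label{eq:new31}
 \dv_{g_{31}}(x_v)=
 \begin{cases}-b(v)&\text{if }y_v=x_v,\\ 0&\text{if }y_v=x'_v.\end{cases}
\end{equation}

\smallskip
{\em Step 2.} Perform an exchange at $2$. It leaves $g_{31}=r+p'_b$ unchanged.
Then put $\beta(v):=\dv_{g_{32}}(x_v)$ for $v\in S$. By~\eqref{eq:sep},
\eqref{eq:zero} and~\eqref{eq:new31}, we have $0\le\beta(v)\le b(v)$, and
$\beta(v)>0$ only if $y_v=x_v$.

By Lemma~\ref{lm:tools}(ii), find a flow $r_\beta\le r$ in $\Gamma_S$ from $3$
that delivers $\beta(v)$ to each $x_v$ and nothing elsewhere. Put
$q:=r_\beta+p'_\beta$. Then $q\le g_{31}$ by~\eqref{eq:pb}. Also $q$ is a
quasiflow from $3$ to $1$, with $\dv_q(x_v)=-\beta(v)$ and
$\dv_q(x'_v)=\beta(v)$ for $v\in S$.

Consequently $g_{32}+q$ is a quasiflow from $3$ to $\{1,2\}$ that is clean on
$S$. Separate it into a quasiflow $h_1$ to $1$ and a quasiflow $h_2$ to $2$,
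and put
\[
 g_{32}:=h_2,\qquad g_{31}:=g_{31}-q+h_1.
\]
The sum $g_{31}+g_{32}$ is unchanged, so this gives a triple.
By~\eqref{eq:sep}, its member $g_{23}$ is clean on $S$.

\smallskip
{\em Step 3.} Perform an exchange at $1$. By~\eqref{eq:exch}, the resulting
triple is clean on $S$.

\smallskip
Besides the bottleneck tree, we have used $O(1)$ applications of
Lemma~\ref{lm:tools}, which gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:clean}]
A phase constructs $\Gamma^*$, applies Lemma~\ref{lm:light}, applies
Lemma~\ref{lm:circ} or Lemma~\ref{lm:acyc}, and returns to $\Gamma$. In either
case the new triple is clean on at least $|W|/18$ nodes of $W$, and it is clean
outside $W$ by Section~\ref{ssec:reduce}. The time for a phase is dominated by
$O(\log m)$ exchanges and is $O(m\log^2m)$. All flow values are bounded by the
capacities, so the numbers involved have magnitude $m^{O(1)}U$. After
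$O(\log m)$ phases the set $W$ is empty.
\end{proof}

\end{document}
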